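\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Pc}{\mathcal P_c}
\newcommand{\Ps}{\mathcal P_s}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\oP}{o_{\mathbb P}}

\title{Exact error asymptotics for amplitude equations of SPDEs driven by cylindrical $\alpha$-stable L\'evy processes}
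\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size and the limit law of the error made when a cubic SPDE with multiplicative cylindrical $\alpha$-stable noise, at distance $\ep^2$ from a change of stability, is replaced by its amplitude equation.

For $\alpha\in(1,2)$, Yuan and Bl\"omker bounded the error in the dominant modes by $\ep^{2-19\kappa}$ for small $\kappa>0$. We show that this error consists of an explicit term of order $\ep^2$, which is absent for linear multiplicative noise, and a term of order $\ep^{1+2/\alpha}|\log\ep|^{1/\alpha}$. After rescaling, the latter converges in law to the solution of a linear equation forced by a new, independent stable process. For the fast modes we find the exact asymptotics of every $L^p$-norm in time, with a transition at $p=\alpha$. It follows that the rate $\ep^{3-7\kappa}$ stated earlier for these modes is false in general. We obtain the rate $\ep^3$ after adding an explicit corrector.

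Our upper bounds hold for all $\alpha\in(0,2)$, for initial data of size $o(\ep^{1/2})$, and without a commutation condition on the linear perturbation.
\end{abstract}

\section{Introduction}

Close to a change of stability, a dissipative system is governed by the few modes that are neither strongly damped nor strongly amplified. Amplitude equations describe the slow evolution of these modes. They entered the theory of convection with the work of Newell and Whitehead \cite{NW}, and rigorous error estimates for deterministic equations followed in \cite{CE,KSM}.

For SPDEs on bounded domains, the rigorous theory began with additive Gaussian noise \cite{BMS} and was extended to invariant measures in \cite{BH}. Infinite-dimensional multiplicative Wiener noise was treated by Fu and Bl\"omker \cite{FB}. In that setting Qu and Gao \cite{QG} derived a corrector for the fast modes and a second-order amplitude equation.

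Here we consider the equation
\begin{equation}\label{spde}
du(t)=[\cA u(t)+\ep^2\cL u(t)+\cF(u(t))]\,dt+\ep^{2/\alpha}G(u(t-))\,dL(t),
\end{equation}
whose amplitude equation was derived by Yuan and Bl\"omker \cite{YB}. The operator $\cA$ is non-positive with finite-dimensional kernel $\cN$, the map $\cF$ is cubic, $G(0)=0$, and $L$ is a cylindrical symmetric $\alpha$-stable process. Let $\varphi$ solve the amplitude equation on $\cN$. Split the error $\cR(T)=u(\ep^{-2}T)-\ep\varphi(T)$ into its dominant part $\cR_c\in\cN$ and its fast part $\cR_s\perp\cN$. For $\alpha\in(1,2)$, $p<\alpha$, small $\kappa\in(0,2/19)$ and $\|u(0)\|\le\ep^{1-\kappa/2}$, Theorem 3.1 of \cite{YB} states that
\begin{equation}\label{old}
\|\cR_c\|_{L^\infty(0,T_0)}<\ep^{2-19\kappa},\qquad \|\cR_s\|_{L^p(0,T_0)}<\ep^{3-7\kappa}
\end{equation}
with probability tending to one. We know of no later improvement for stable noise.

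We replace these bounds by exact asymptotics. For $\alpha\in(1,2)$, smooth $G$ and $u(0)=\ep v_0$, we prove that
\[
\cR_c=\ep^2\psi+\ep^{1+2/\alpha}(\log\ep^{-2})^{1/\alpha}\,\chi^\ep,\qquad \chi^\ep\to\chi\ \text{ in law}.
\]
Both $\psi$ and $\chi$ solve explicit linear SDEs, and $\psi=0$ if $G$ is linear. We also prove that $\|\cR_s\|_{L^p}$, divided by
\[
\ep^{1+2/\alpha}\quad(p<\alpha),\qquad \ep^{1+2/\alpha}(\log\ep^{-2})^{1/\alpha}\quad(p=\alpha),\qquad \ep^{1+2/p}\quad(\alpha<p\le\infty),
\]
converges in probability to an explicit limit. In the Allen--Cahn example of \cite{YB} this limit is positive, so the second bound in \eqref{old} fails for small $\kappa$. The obstruction is an Ornstein--Uhlenbeck type process $Z$ built from $\varphi$. After subtracting it we obtain, for all $\alpha\in(0,2)$, $\kappa\in[0,1)$ and $\|u(0)\|\le\ep^{1-\kappa/2}$,
\begin{equation}\label{new}
\|\cR_c\|_{L^\infty}+\|\cR_s-\ep Z\|_{L^\infty}=\OP(\ep^{2-3\kappa/2}),\qquad
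\|\cR_s-\ep Z\|_{L^2}=\OP(\ep^{3-3\kappa/2}).
\end{equation}

The logarithm arises as follows. Every jump of the noise creates a spike of duration $\ep^2$ in the fast modes. The noise feeds these spikes back into the dominant modes, with a strength given by their $L^\alpha$-norm in time. Every dyadic range of jump sizes between $\ep^{2/\alpha}$ and $1$ contributes equally to the $\alpha$-th power of this norm.

Several ideas come from earlier work. The splitting, the stopping argument and the use of unitary dilations follow \cite{FB,YB}, and $Z$ and $\psi$ have Gaussian counterparts in \cite{QG}. A logarithmic rate with an independent stable limit was found by Jacod \cite{J} for the Euler scheme; see also \cite{DR} for products of heavy-tailed variables. Reducing a limit theorem for an error to one for the forcing of a linear SDE is the method of Jacod and Protter \cite{JP}. The alternative between an ergodic limit and a sum over jumps is known for power variations of L\'evy moving averages \cite{BLP,BHP}. Averaging rates and fluctuations for slow--fast systems with stable noise are studied in \cite{SX,ZLW}. There the fast variable is of order one and enters the slow equation through the drift, whereas here it is small and acts mainly through the noise coefficient.

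Section 2 contains the assumptions and two stochastic estimates. In Section 3 we state and prove the main results. Section 4 treats two examples, including the counterexample to \eqref{old}, and Section 5 lists what remains open.

\section{Assumptions and analysis tools}

Fix $\alpha\in(0,2)$ and $T_0>0$, and let $0<\ep\le1/2$. Constants $C$ never depend on $\ep$. We write $\xi_\ep=\OP(\gamma_\ep)$ if $\lim_{x\to\infty}\limsup_{\ep\to0}\PP(|\xi_\ep|>x\gamma_\ep)=0$, and $\xi_\ep=\oP(\gamma_\ep)$ if $\xi_\ep/\gamma_\ep\to0$ in probability. The (quasi-)norm $\|\cdot\|_{L^p}$ refers to the time interval $[0,T_0]$ unless another one is indicated. For $p=\infty$ it is the supremum over the closed interval. A subscript $-$ denotes left limits.

Let $\nu_\alpha$ be the symmetric measure on $\R\setminus\{0\}$ with
\[
\nu_\alpha(|y|>x)=c_\alpha x^{-\alpha},\qquad c_\alpha=\tfrac2\pi\Gamma(\alpha)\sin\tfrac{\pi\alpha}2,
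\]
so that $\int(1-\cos\xi y)\,\nu_\alpha(dy)=|\xi|^\alpha$. Let $m$ be a $\sigma$-finite measure on a standard Borel space $E$. Let $N$ be a Poisson random measure with intensity $ds\,m(dz)\,\nu_\alpha(dy)$ relative to a filtration $(\mathscr F_t)$ satisfying the usual conditions, and let $\tilde N$ be the compensated measure. For a separable Hilbert space $\mathcal Y$, a function $w\in L^\alpha(m;\mathcal Y)$ and a predictable $\mathcal Y$-valued field $\Psi(s,z)$, put
\[
|w|_\alpha=\Big(\int_E\|w(z)\|^\alpha m(dz)\Big)^{1/\alpha},\qquad
[\Psi]=\Big(\int_0^{T_0}|\Psi(s)|_\alpha^\alpha\,ds\Big)^{1/\alpha}.
\]
For $x>0$ and $q>\alpha$ we have
\begin{equation}\label{levy}
\iint\one_{\{\|yw\|>x\}}\,d\nu_\alpha\,dm=c_\alpha x^{-\alpha}|w|_\alpha^\alpha,\qquad
\iint\|yw\|^q\one_{\{\|yw\|\le x\}}\,d\nu_\alpha\,dm=\frac{\alpha c_\alpha}{q-\alpha}x^{q-\alpha}|w|_\alpha^\alpha .
\end{equation}
Hence, if $[\Psi]<\infty$ almost surely, we may define
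\begin{equation}\label{int}
\int_0^T\Psi\,dL=\int_0^T\!\!\int_{E\times\R}y\Psi\,\one_{\{\|y\Psi\|\le x\}}\,d\tilde N+\int_0^T\!\!\int_{E\times\R}y\Psi\,\one_{\{\|y\Psi\|>x\}}\,dN .
\end{equation}
Since $\nu_\alpha$ is symmetric, any other predictable splitting that is even in $y$, and for which both integrals exist, gives the same result. So the integral does not depend on $x$, is linear, and commutes with bounded operators. For real-valued $g$ with $[g]$ bounded, It\^o's formula gives
\begin{equation}\label{exp}
\E\exp\Big(i\int_0^{T_0}g\,dL+[g]^\alpha\Big)=1 .
\end{equation}

This construction covers both usual notions of cylindrical stable noise on a real Hilbert space $\cH$ with orthonormal basis $(e_k)$.
\begin{itemize}
\item[(N1)] For $L=\sum_kL_ke_k$ with independent stable coordinates, take $E=\mathbb N$ with counting measure. An operator $\Psi$ corresponds to $k\mapsto\Psi e_k$, and $|\Psi|_\alpha^\alpha=\sum_k\|\Psi e_k\|^\alpha$.
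\item[(N2)] For the rotation-invariant process of \cite{KR}, take $E=\R^{\mathbb N}$ and let $m$ be the multiple of the standard Gaussian product measure with $\int|z_1|^\alpha dm=1$. An operator $\Psi$ corresponds to $z\mapsto\sum_kz_k\Psi e_k$, and $|\Psi|_\alpha\le C\|\Psi\|_{HS}$.
\end{itemize}

\noindent\textbf{(A1)} (Linear operator $\cA$) The operator $\cA$ is self-adjoint on $\cH$ with $\cA e_k=-\lambda_ke_k$, where $0=\lambda_1=\dots=\lambda_n<\lambda:=\lambda_{n+1}\le\lambda_{n+2}\le\dots$ and $\lambda_k\to\infty$.

\medskip
Let $\cH^\theta$ be the space with norm $\|h\|_\theta=\|(1-\cA)^\theta h\|_{\cH}$. On $\cN=\ker\cA$ all these norms agree, and we write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ there. Let $\Pc$ be the orthogonal projection onto $\cN$, and put $\Ps=1-\Pc$, $\cL_c=\Pc\cL$ and $\cF_c=\Pc\cF$. We fix $\theta\in\R$ and $\sigma\in[0,1)$, and write $X=\cH^\theta$, $\|\cdot\|=\|\cdot\|_\theta$ and $\cK=L^\alpha(m;X)$. By the spectral theorem, $S(t)=e^{t\cA}\Ps$ satisfies
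\begin{equation}\label{sg}
\|S(t)h\|\le e^{-\lambda t}\|h\|,\qquad\|S(t)h\|\le Ct^{-\sigma}e^{-\lambda t/2}\|h\|_{\theta-\sigma}.
\end{equation}

\noindent\textbf{(A2)} (Operator $\cL$) The map $\cL:X\to\cH^{\theta-\sigma}$ is linear and bounded.

\medskip
\noindent\textbf{(A3)} (Nonlinearity $\cF$) We have $\cF(u)=\cF(u,u,u)$ for a bounded symmetric trilinear map $\cF:X^3\to\cH^{\theta-\sigma}$, and $\langle\cF_c(x,x,h),h\rangle\le0$ for $x,h\in\cN$.

\medskip
Integrating the last inequality along a segment gives
\begin{equation}\label{mono}
\langle\cF_c(x)-\cF_c(x'),x-x'\rangle\le0\qquad(x,x'\in\cN).
\end{equation}

\noindent\textbf{(A4)} (Operator $G$) The map $G:X\to\cK$ is Lipschitz on a ball $\{\|u\|\le r_0\}$. There are a bounded linear map $B:X\to\cK$ and $\ell\ge0$ such that $|G(u)-Bu|_\alpha\le\ell\|u\|^2$ on this ball.

\begin{remark}
We do not use three conditions of \cite{YB}: the commutation of $\cL$ with $\Pc$, the quartic coercivity of $\cF_c$, and the $\ell^1$-summability condition (A5). For the noise (N2), our (A4) follows from the Hilbert--Schmidt assumption (A4) of \cite{YB}. For (N1), it follows from the same assumption with $|\cdot|_\alpha$ in place of the Hilbert--Schmidt norm. The Hilbert--Schmidt property alone does not suffice to define the integral in that case. If $\sum_k\|\Psi e_k\|^\alpha=\infty$, then $\|\Psi e_k\||L_k(1)|>1$ for infinitely many $k$ by the Borel--Cantelli lemma, and the series for $\Psi L(1)$ diverges.
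\end{remark}

The first tool is a version of the inequality of Gin\'e and Marcus \cite{GM} (see also \cite{KR}), combined with the dilation argument of Hausenblas and Seidler \cite{HS}.

\begin{lemma}\label{max}
Let $U$ be a strongly continuous contraction semigroup on $\mathcal Y$. Then $I(T)=\int_0^TU(T-s)\Psi(s)\,dL(s)$ has a c\`adl\`ag version. For $x>0$ and $0<q<\alpha$,
\[
\PP(\|I\|_{L^\infty}>x)\le C\,\E\min\{1,x^{-\alpha}[\Psi]^\alpha\},\qquad\E\|I\|_{L^\infty}^q\le C\,\E[\Psi]^q .
\]
The constants depend only on $\alpha$ and $q$.
\end{lemma}

\begin{proof}
By the Sz.-Nagy theorem, $U(t)=\Pi\,\mathcal U(t)$ for a unitary group $\mathcal U$ on a larger Hilbert space and an orthogonal projection $\Pi$. Thus $I(T)=\Pi\,\mathcal U(T)\int_0^T\mathcal U(-s)\Psi\,dL$, and it suffices to treat the case where $U$ is the identity.

Use \eqref{int} at level $x$. By \eqref{levy}, the second term vanishes identically except with probability at most $c_\alpha x^{-\alpha}\E[\Psi]^\alpha$. By Doob's inequality and \eqref{levy} with $q=2$, the supremum of the first term exceeds $x$ with probability at most $Cx^{-\alpha}\E[\Psi]^\alpha$. Apply these bounds to $\Psi$ switched off when $\int_0^T|\Psi|_\alpha^\alpha ds$ reaches $x^\alpha$, and add $\PP([\Psi]>x)$. This proves the first claim. Integrating it against $qx^{q-1}dx$ proves the second.
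\end{proof}

\begin{definition}
A local mild solution of \eqref{spde} is an adapted c\`adl\`ag $X$-valued process, defined up to a positive stopping time, such that
\[
u(t)=e^{t\cA}u(0)+\int_0^te^{(t-s)\cA}[\ep^2\cL u+\cF(u)]\,ds+\ep^{2/\alpha}\int_0^te^{(t-s)\cA}G(u_-)\,dL .
\]
Initial data are deterministic throughout.
\end{definition}

\begin{remark}\label{cut}
Compose $\cL$, $\cF$ and $G$ with the radial retraction onto the ball of radius $r_0$, so that they become bounded and Lipschitz. By Lemma \ref{max} and \eqref{sg}, on a time interval of length $h\le1$ the right-hand side above has Lipschitz constant $C(h^{1-\sigma}+h^{1/\alpha})^{\alpha/2}$ for the complete metric $\E\sup_t\|u-u'\|^{\alpha/2}$. So the truncated equation has a unique global solution. Up to and including its first exit time from the ball, it is the unique local mild solution of \eqref{spde}.

From now on $u$ denotes the truncated solution. By Theorem \ref{T1}, the probability of an exit by time $\ep^{-2}T_0$ tends to zero. All our results therefore hold for \eqref{spde} itself.
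\end{remark}

The second tool is a Gronwall lemma in probability. It needs no moments and only a one-sided bound on the drift.

\begin{lemma}\label{gron}
Let $\cE$ be an $\cN$-valued process with $d\cE=\mu\,dT+\Sigma\,dL$ and deterministic $\cE(0)$. Suppose that, almost everywhere,
\[
\langle\mu,\cE\rangle\le c|\cE|^2+\mu_0|\cE|,\qquad|\Sigma|_\alpha\le c|\cE|+\Sigma_0,
\]
where $c$ is a constant and $\mu_0,\Sigma_0\ge0$ are progressively measurable. Then there is $C=C(c,\alpha,T_0)$ such that, for all $x,\gamma>0$,
\[
\PP(\|\cE\|_{L^\infty}>x\gamma)\le Cx^{-\alpha/2}+\PP\big(|\cE(0)|+\|\mu_0\|_{L^1}+\|\Sigma_0\|_{L^\alpha}>\gamma\big).
\]
\end{lemma}

\begin{proof}
We may assume $|\cE(0)|\le\gamma$. Put $q=\alpha/2$, $g(\xi)=(\gamma^2+|\xi|^2)^{1/2}$ and $f=g^q$. The function $g$ is $1$-Lipschitz and $\|f''\|\le Cg^{q-2}$. Hence $|f(\xi+h)+f(\xi-h)-2f(\xi)|$ is at most $Cg(\xi)^{q-2}|h|^2$ when $|h|\le g(\xi)/2$, and at most $2|h|^q$ for all $h$. It follows that
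\[
\int|f(\xi+yh)+f(\xi-yh)-2f(\xi)|\,\nu_\alpha(dy)\le Cg(\xi)^{q-\alpha}|h|^\alpha .
\]
By It\^o's formula and the symmetry of $\nu_\alpha$, the process $f(\cE)$ is a local martingale plus a drift whose density is at most
\[
q\,g(\cE)^{q-2}\langle\cE,\mu\rangle+Cg(\cE)^{q-\alpha}|\Sigma|_\alpha^\alpha\le\Phi f(\cE),\qquad
\Phi:=C\big(1+\gamma^{-1}\mu_0+\gamma^{-\alpha}\Sigma_0^\alpha\big).
\]
So $f(\cE(T))\exp(-\int_0^T\Phi\,ds)$ is a non-negative supermartingale with initial value at most $2\gamma^q$. On the event $\|\mu_0\|_{L^1}+\|\Sigma_0\|_{L^\alpha}\le\gamma$ we have $\int_0^{T_0}\Phi\,ds\le C(T_0+2)$. The maximal inequality for supermartingales gives the claim.
\end{proof}

\section{Framework and main results}

Put $\delta=\ep^2$ and $v(T)=\ep^{-1}u(T/\delta)=a(T)+b(T)$, where $a=\Pc v$ and $b=\Ps v$. The noise on the slow time scale is generated by the image of $N$ under $(t,z,y)\mapsto(\delta t,z,\delta^{1/\alpha}y)$, which has the same law as $N$. Our statements depend only on the joint law, for each $\ep$, of $v$ and this slow noise. We therefore use the same slow noise for all $\ep$ and call it $L$ again.

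Define $G_\ep(v)=\ep^{-1}G(\ep v)$ and
\[
K[\Psi](T)=\int_0^TS\big(\tfrac{T-s}\delta\big)\Psi(s)\,dL(s).
\]
Up to and including the exit time of Remark \ref{cut},
\begin{equation}\label{ab}
da=[\cL_cv+\cF_c(v)]\,dT+\Pc G_\ep(v_-)\,dL,\qquad b=Q+D+K[G_\ep(v_-)],
\end{equation}
where
\[
Q(T)=S(T/\delta)v(0),\qquad D(T)=\int_0^TS\big(\tfrac{T-s}\delta\big)[\cL v+\cF(v)]\,ds .
\]
The amplitude equation of \cite{YB} is
\begin{equation}\label{amp}
d\varphi=[\cL_c\varphi+\cF_c(\varphi)]\,dT+\Pc B\varphi_-\,dL,\qquad\varphi(0)=a(0).
\end{equation}
The two parts of the error and the corrector are
\[
\cR_c=\ep(a-\varphi),\qquad\cR_s=\ep b,\qquad Z=Q+K[B\varphi_-].
\]
The relevant scales are
\[
\eta=\big(\delta\log\tfrac1\delta\big)^{1/\alpha},\qquad
\rho_p=\begin{cases}\delta^{1/\alpha},&0<p<\alpha,\\ \eta,&p=\alpha,\\ \delta^{1/p},&\alpha<p\le\infty.\end{cases}
\]

\begin{theorem}[Error bounds]\label{T1}
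Let $\alpha\in(0,2)$ and assume (A1)--(A4). Let $\|u(0)\|\le\ep M$, where $M=M_\ep\ge1$ and $\ep M^2\to0$. Put
\[
\omega=\ell\,\ep M^2+\eta M^3+\ep^2M^5 .
\]
Then $\|v\|_{L^\infty}=\OP(M)$ and, for every $p\in(0,\infty]$,
\begin{align}
\|\cR_c\|_{L^\infty}&=\OP(\ep\omega),\label{b1}\\
\|\cR_s\|_{L^p}&=\OP(\ep\rho_pM+\ep^3M^3),\label{b2}\\
\|\cR_s-\ep Z\|_{L^p}&=\OP(\ep\rho_p\omega+\ep^3M^3).\label{b3}
\end{align}
\end{theorem}

Since $\omega\le C\ep M^3$ and $\rho_2=\ep$, the choice $M=\ep^{-\kappa/2}$ gives \eqref{new}.

For the next two theorems, let $u(0)=\ep v_0$ with $v_0\in X$ fixed. Then $\varphi$ does not depend on $\ep$. For a continuous seminorm $h$ on $X$ and $w\in\cK$, define
\[
\Theta_p(h,w)=\E\,h\Big(\int_0^\infty S(r)w\,dL(r)\Big)^p\quad(p<\alpha),\qquad
\Theta_\alpha(h,w)=c_\alpha\int_0^\infty\!\!\int_Eh(S(r)w(z))^\alpha\,m(dz)\,dr .
\]
Put $\Delta_0=\Ps v_0$, and for $s>0$ let $\Delta_s$ be the jump at time $s$ of $\int_0^\cdot\Ps B\varphi_-\,dL$.

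\begin{theorem}[Fast modes]\label{T2}
Assume (A1)--(A4) and $u(0)=\ep v_0$. Let $p\in(0,\infty]$ with $\max(p,\alpha)>1$. Then $(\ep\rho_p)^{-1}\|\cR_s\|_{L^p}\to\mathcal M_p$ in probability, where
\[
\mathcal M_p^p=\int_0^{T_0}\Theta_p\big(\|\cdot\|,B\varphi(s)\big)\,ds\quad(p\le\alpha),\qquad
\mathcal M_p^p=\sum_{0\le s\le T_0}\int_0^\infty\|S(r)\Delta_s\|^p\,dr\quad(\alpha<p<\infty),
\]
and $\mathcal M_\infty=\max_{0\le s\le T_0}\|\Delta_s\|$. The limit is almost surely finite. It is almost surely positive if $\Ps B\Pc v_0\ne0$.
\end{theorem}

To describe the dominant modes, we linearise \eqref{amp} along $\varphi$. Define operators $\cT(s):X\to\cN$ and an $n\times n$ matrix semimartingale $V$ by
\[
\cT(s)=\cL_c+3\cF_c(\varphi(s),\varphi(s),\cdot),\qquad
V(T)x=\int_0^T\cT(s)x\,ds+\int_0^T\Pc Bx\,dL\quad(x\in\cN).
\]
Write $B_zx=(Bx)(z)$ and consider the matrices
\[
H(r,z,z')=\Pc B_zS(r)B_{z'}\big|_{\cN}.
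\]
They describe a jump out of $\cN$, decay during the fast time $r$, and a jump back into $\cN$. For $x\in\cN$, the map $(r,z')\mapsto BS(r)B_{z'}x$ belongs to $L^\alpha(dr\otimes m;\cK)$ by \eqref{sg}. So $H$ is a well-defined element of $L^\alpha(dr\otimes m\otimes m)$. Let $\Lambda$ be a matrix-valued symmetric $\alpha$-stable L\'evy process, \emph{independent of $L$}, such that for all matrices $\Xi$,
\begin{equation}\label{Lam}
\E e^{i\operatorname{tr}(\Xi\Lambda(T))}=\exp\Big(-Tc_\alpha\int_0^\infty\!\!\int_E\!\int_E\big|\operatorname{tr}(\Xi H(r,z,z'))\big|^\alpha m(dz)\,m(dz')\,dr\Big).
\end{equation}

\begin{theorem}[Dominant modes]\label{T3}
Assume (A1)--(A4) and $u(0)=\ep v_0$. Suppose that $G(u)=Bu+B_2(u,u)+G_3(u)$, where $B_2:X^2\to\cK$ is bounded and bilinear, and $|G_3(u)|_\alpha=o(\|u\|^2)$ as $u\to0$. Let $\psi$ and $\chi$ start at $0$ and solve
\[
d\psi=dV\,\psi_-+\Pc B_2(\varphi_-,\varphi_-)\,dL,\qquad d\chi=dV\,\chi_-+d\Lambda\,\varphi_- .
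\]
\begin{itemize}
\item[(i)] For every $\alpha\in(0,2)$, we have $\|\ep^{-2}\cR_c-\psi\|_{L^\infty}\to0$ in probability.
\item[(ii)] If $|G_3(u)|_\alpha=O(\|u\|^3)$ and $\alpha\in[1,2)$, then
\[
\Big(\varphi,\ \psi,\ \frac{\cR_c-\ep^2\psi}{\ep^{1+2/\alpha}(\log\ep^{-2})^{1/\alpha}}\Big)\longrightarrow(\varphi,\psi,\chi)
\]
in law in $D([0,T_0];\cN^3)$ with the Skorokhod $J_1$ topology.
\item[(iii)] If $|G_3(u)|_\alpha=O(\|u\|^3)$ and $\alpha\in(0,1)$, then $\|\cR_c-\ep^2\psi\|_{L^\infty}=\OP(\ep^3)$.
\end{itemize}
\end{theorem}

\begin{remark}
The order in (iii) is attained even without noise. Take $n=1$, $\cF=0$, $G=0$ and $v_0=e_2$, with $\cL e_2=e_1$ and $\cL e_k=0$ for $k\ne2$. Then $\cR_c(T)=\ep^3\lambda^{-1}(1-e^{-\lambda T/\delta})e_1$.
\end{remark}

The theorems are proved at the end of this section, after six lemmas. The first lemma is the source of the scales $\rho_p$.

\begin{lemma}\label{conv}
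For each $p\in(0,\infty]$ there is a function $\vartheta_p$, with $\vartheta_p(x)\to0$ as $x\to\infty$, such that for all $\ep$, all $\Psi$ and all $x,\gamma>0$,
\[
\PP\big(\|K[\Psi]\|_{L^p}>x\gamma\rho_p\big)\le\vartheta_p(x)+\PP([\Psi]>\gamma).
\]
\end{lemma}

\begin{proof}
By stopping and scaling we may assume $[\Psi]\le\gamma=1$. Write $K=K[\Psi]$. Lemma \ref{max} gives $\PP(\|K\|_{L^\infty}>J)\le CJ^{-\alpha}$, which settles $p=\infty$. For fixed $T$, the same lemma applied to the integrand $\one_{\{s\le T\}}S((T-s)/\delta)\Psi(s)$ gives
\[
\PP(\|K(T)\|>y)\le Cy^{-\alpha}\,\E\int_0^Te^{-\alpha\lambda(T-s)/\delta}|\Psi(s)|_\alpha^\alpha\,ds .
\]
Integrating in $T$ yields $\int_0^{T_0}\PP(\|K(T)\|>y)\,dT\le C\min\{1,\delta y^{-\alpha}\}$. Hence, for $J\ge1$ and $p<\infty$,
\[
\E\int_0^{T_0}(\|K\|\wedge J)^p\,dT\le C\int_0^Jy^{p-1}\min\{1,\delta y^{-\alpha}\}\,dy\le C_J\rho_p^p .
\]
Thus $\PP(\|K\|_{L^p}>x\rho_p)\le CJ^{-\alpha}+C_Jx^{-p}$. Let $\vartheta_p(x)$ be the infimum of the right-hand side over $J\ge1$.
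\end{proof}

\begin{lemma}\label{phi}
If $\|v(0)\|\le M$, then \eqref{amp} has a unique global solution. Moreover, $\|\varphi\|_{L^\infty}=\OP(M)$ and $\|Z\|_{L^p}=\OP(\rho_pM)$ for every $p\in(0,\infty]$.
\end{lemma}

\begin{proof}
Equation \eqref{amp} is an SDE with locally Lipschitz coefficients, driven by the finite-dimensional L\'evy process $(\int\Pc Be_j\,dL)_{j\le n}$. By \eqref{mono}, Lemma \ref{gron} applies with $\mu_0=\Sigma_0=0$ and $\gamma=M$ to the solution stopped on leaving any ball. The constant does not depend on the ball. This excludes explosion and bounds $\varphi$. The bound on $Z$ follows from Lemma \ref{conv} and from $\|Q\|_{L^p}\le C\delta^{1/p}M\le C\rho_pM$.
\end{proof}

\begin{definition}
For $J\ge2$, let $\tau=\tau_{J,\ep}=T_0\wedge\inf\{T\ge0:\|v(T)\|>JM\}$.
\end{definition}

We let $\ep\to0$ first and $J\to\infty$ afterwards, so the cut-off costs no power of $\ep$. The process $v$ may overshoot at time $\tau$. However, $\|v(s-)\|\le JM$ for $0<s\le\tau$, and only these values enter the integrals.

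\begin{lemma}\label{stop}
In the setting of Theorem \ref{T1}, for fixed $J$ and $p\in(0,\infty]$,
\begin{gather*}
\|b\|_{L^p(0,\tau)}=\OP(\rho_pM+\delta M^3),\qquad\|a-\varphi\|_{L^\infty(0,\tau)}=\OP(\omega),\\
\|b-Z\|_{L^p(0,\tau)}=\OP(\rho_p\omega+\delta M^3).
\end{gather*}
\end{lemma}

\begin{proof}
For small $\ep$ we have $\ep JM<r_0$, so \eqref{ab} holds on $[0,\tau]$. By \eqref{sg}, (A2) and (A3),
\[
\|D\|_{L^\infty(0,\tau)}\le C_JM^3\,\delta\int_0^\infty r^{-\sigma}e^{-\lambda r/2}\,dr\le C_J\delta M^3 .
\]
Also $[\one_{[0,\tau]}G_\ep(v_-)]\le CJM$. The bound on $b$ now follows from Lemma \ref{conv} and the bound on $Q$.

Let $\cE$ be $a-\varphi$ stopped at $\tau$. Before $\tau$ its drift is
\[
\big[\cL_c\cE+\cF_c(a)-\cF_c(\varphi)\big]+\big[\cL_cb+\cF_c(a+b)-\cF_c(a)\big].
\]
By \eqref{mono}, the scalar product of the first bracket with $\cE$ is at most $c|\cE|^2$. The second bracket has norm at most $\mu_0:=C_JM^2\|b\|$. The noise coefficient is $\Pc(G_\ep(v)-B\varphi)$, and by (A4),
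\begin{equation}\label{Gdiff}
|G_\ep(v)-B\varphi|_\alpha\le c|\cE|+\Sigma_0,\qquad\Sigma_0:=C_J(\|b\|+\ell\ep M^2).
\end{equation}
The bound on $b$ and the inequality $\rho_1\le\eta+\delta$ give
\[
\|\mu_0\|_{L^1(0,\tau)}+\|\Sigma_0\|_{L^\alpha(0,\tau)}=\OP\big(\rho_1M^3+\delta M^5+\eta M+\ell\ep M^2\big)=\OP(\omega).
\]
Lemma \ref{gron} yields the bound on $a-\varphi$.

Finally, $b-Z=D+K[\Psi]$ on $[0,\tau]$, where $\Psi=\one_{[0,\tau]}(G_\ep(v_-)-B\varphi_-)$. By \eqref{Gdiff} we have $[\Psi]=\OP(\omega)$, and Lemma \ref{conv} completes the proof.
\end{proof}

In the remaining three lemmas $v(0)=v_0$ is fixed. We use the following classical result; see \cite{dA}, \cite{AG} or \cite[Chapter 5]{LT}. If $\zeta$ is a symmetric $\alpha$-stable vector with L\'evy measure $\Pi$ in a separable Banach space, and $h$ is a continuous seminorm, then
\begin{equation}\label{tail}
x^\alpha\,\PP(h(\zeta)>x)\to\Pi(h>1)\qquad(x\to\infty).
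\end{equation}

\begin{lemma}\label{lln}
Let $0<p\le\alpha$, let $T\le T_0$, and let $h$ be a continuous seminorm on $X$. Then
\[
\rho_p^{-p}\int_0^Th(Z(s))^p\,ds\longrightarrow\int_0^T\Theta_p(h,B\varphi(s))\,ds\qquad\text{in probability}.
\]
\end{lemma}

\begin{proof}
We use throughout that $\delta=o(\rho_p^p)$ for $p\le\alpha$, and that $\|\cdot\|_{L^p}^{p\wedge1}$ is subadditive. In particular $\|Q\|_{L^p}=o(\rho_p)$, so $Z$ may be replaced by $K[B\varphi_-]$.

\emph{Step 1: constant integrands.} Let $w\in\cK$ be deterministic and $K=K[w]$. We claim that
\begin{equation}\label{const}
\rho_p^{-p}\int_0^Th(K)^p\,ds\to T\,\Theta_p(h,w)\qquad\text{in probability}.
\end{equation}
For $k\in\mathbb N$ put
\[
K^k(s)=\int_{(s-k\delta)^+}^sS\big(\tfrac{s-s'}\delta\big)w\,dL(s'),\qquad\zeta_k=\int_0^kS(r)w\,dL(r).
\]
Then $K(s)-K^k(s)=\one_{\{s>k\delta\}}S(k)K(s-k\delta)$, and therefore
\begin{equation}\label{mem}
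\|K-K^k\|_{L^p}\le e^{-\lambda k}\|K\|_{L^p},\qquad\|K^k\|_{L^\infty}\le2\|K\|_{L^\infty}.
\end{equation}
For $s\ge k\delta$, the vector $K^k(s)$ has the law of $\delta^{1/\alpha}\zeta_k$. Values of $K^k$ at times more than $k\delta$ apart are independent.

Define $\Theta^k$ as $\Theta_p(h,w)$ with the $r$-integral restricted to $[0,k]$. Fix $J\ge1$ and let $\Upsilon(s)=(h(K^k(s))\wedge J)^p$. For $s\ge k\delta$,
\begin{equation}\label{mean}
\E\Upsilon(s)=\delta^{p/\alpha}\,\E\big(h(\zeta_k)\wedge J\delta^{-1/\alpha}\big)^p=(\Theta^k+o(1))\,\rho_p^p .
\end{equation}
For $p<\alpha$, the last equality is monotone convergence. For $p=\alpha$, note that the L\'evy measure of $\zeta_k$ is the image of $\one_{[0,k]}(r)\,dr\,m(dz)\,\nu_\alpha(dy)$ under $(r,z,y)\mapsto yS(r)w(z)$. So \eqref{tail} gives $x\,\PP(h(\zeta_k)^\alpha>x)\to\Theta^k$, and
\[
\E\Upsilon(s)=\delta\int_0^{J^\alpha/\delta}\PP(h(\zeta_k)^\alpha>x)\,dx=(\Theta^k+o(1))\,\delta\log\tfrac1\delta .
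\]

By the finite range of dependence and the bound $\Upsilon^2\le J^p\Upsilon$,
\[
\operatorname{Var}\int_{k\delta}^T\Upsilon\,ds\le2k\delta\,TJ^p\,\E\Upsilon(k\delta)=O(\delta\rho_p^p)=o(\rho_p^{2p}).
\]
Also $\int_0^{k\delta}\Upsilon\,ds\le k\delta J^p=o(\rho_p^p)$. Together with \eqref{mean}, this shows that $\rho_p^{-p}\int_0^T\Upsilon\,ds\to T\Theta^k$ in probability.

By \eqref{mem} and Lemma \ref{max}, we have $\Upsilon=h(K^k)^p$ on $[0,T]$ except with probability at most $CJ^{-\alpha}$. The limit does not depend on $J$, so the truncation can be removed. Finally let $k\to\infty$. Then $\Theta^k\to\Theta_p(h,w)$, by Lemma \ref{max} if $p<\alpha$ and by monotone convergence if $p=\alpha$. By \eqref{mem} and Lemma \ref{conv}, $\rho_p^{-1}\|K-K^k\|_{L^p}\to0$ in probability, uniformly in $\ep$. This proves \eqref{const}.

\emph{Step 2: step integrands.} Let $t_i=iT_0/j$ and $\Psi^j=B\varphi(t_i)$ on $(t_i,t_{i+1}]$. On this interval,
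\[
K[\Psi^j](s)=S\big(\tfrac{s-t_i}\delta\big)K[\Psi^j](t_i)+\int_{t_i}^sS\big(\tfrac{s-s'}\delta\big)B\varphi(t_i)\,dL(s').
\]
The first term has $L^p$-norm $\OP(\delta^{1/p})=\oP(\rho_p)$. The noise after $t_i$ is independent of $\varphi(t_i)$, so Step 1 applies to the second term conditionally on $\varphi(t_i)$. Summing over $i$, we obtain
\[
\rho_p^{-p}\int_0^Th(K[\Psi^j])^p\,ds\to\int_0^T\Theta_p(h,\Psi^j(s))\,ds\qquad\text{in probability}.
\]

\emph{Step 3: approximation.} Since $\varphi$ is c\`adl\`ag, almost surely $\Psi^j\to B\varphi_-$ pointwise and boundedly as $j\to\infty$. Hence $[\Psi^j-B\varphi_-]\to0$. By Lemma \ref{conv}, $\rho_p^{-1}\|K[\Psi^j-B\varphi_-]\|_{L^p}\to0$ in probability, uniformly in $\ep$. The function $\Theta_p(h,\cdot)^{1/(p\vee1)}$ is subadditive, and $\Theta_p(h,w)\le C|w|_\alpha^p$. Thus $\Theta_p(h,\cdot)$ is continuous and bounded on bounded sets, and the limits in Step 2 converge to the asserted one.
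\end{proof}

\begin{lemma}\label{jumps}
If $\max(\alpha,1)<p\le\infty$, then $\rho_p^{-1}\|Z\|_{L^p}\to\mathcal M_p<\infty$ in probability.
\end{lemma}

\begin{proof}
Let $\Psi=\Ps B\varphi_-$. By stopping, we may assume that $[\Psi]$ is bounded. Split the jumps at $\|y\Psi\|=\gamma$ and write $Z=Z^>+Z^\le$, where
\[
Z^>(T)=S(T/\delta)\Delta_0+\sum_{0<s\le T,\ \|\Delta_s\|>\gamma}S\big(\tfrac{T-s}\delta\big)\Delta_s .
\]
Almost surely this sum involves finitely many times, which are smaller than $T_0$ and do not depend on $\ep$. Each spike is exponentially small in $1/\delta$ when the next one begins. Hence $\rho_p^{-1}\|Z^>\|_{L^p}$ converges almost surely to the expression defining $\mathcal M_p$, restricted to these times and to $s=0$. As $\gamma\downarrow0$ this expression increases to $\mathcal M_p$. The latter is finite because $\sum_s\|\Delta_s\|^q<\infty$ for all $q>\alpha$, by \eqref{levy}.

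Let $q=p\wedge2$. Dilation, Doob's inequality and \eqref{levy} give $\E\|Z^\le\|_{L^\infty}^2\le C\gamma^{2-\alpha}$. For fixed $T$, the Burkholder--Davis--Gundy inequality, the subadditivity of $x\mapsto x^{q/2}$ and \eqref{levy} give
\[
\E\|Z^\le(T)\|^q\le C\gamma^{q-\alpha}\,\E\int_0^Te^{-q\lambda(T-s)/\delta}|\Psi(s)|_\alpha^\alpha\,ds .
\]
So $\E\|Z^\le\|_{L^q}^q\le C\delta\gamma^{q-\alpha}$. Therefore
\[
\rho_p^{-1}\|Z^\le\|_{L^p}\le\|Z^\le\|_{L^\infty}^{1-q/p}\big(\delta^{-1}\|Z^\le\|_{L^q}^q\big)^{1/p}
\]
tends to zero in probability as $\gamma\to0$, uniformly in $\ep$.
\end{proof}

The last lemma identifies the feedback of the fast modes and shows that it becomes independent of the noise that generates it.

\begin{lemma}\label{clt}
Let $\alpha\in[1,2)$, let $W=(\varphi,\psi,V)$, and put
\[
Y_\ep(T)=\eta^{-1}\int_0^T\Pc BZ_-\,dL,\qquad Y(T)=\int_0^Td\Lambda\,\varphi_- .
\]
Then $(W,Y_\ep)\to(W,Y)$ in law in the Skorokhod topology.
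\end{lemma}

\begin{proof}
\emph{Tightness.} By Lemma \ref{lln}, the increasing processes $\eta^{-\alpha}\int_0^T\|Z\|^\alpha ds$ converge in probability, for each $T$, to a continuous process. By monotonicity the convergence is uniform in $T$. So for stopping times $\tau_\ep$ and numbers $t_\ep\to0$, their increments over $(\tau_\ep,(\tau_\ep+t_\ep)\wedge T_0]$ tend to zero in probability. By Lemma \ref{max}, so do the increments of $Y_\ep$, and $\|Y_\ep\|_{L^\infty}=\OP(1)$. The same holds for $W$, whose drift and noise coefficient do not depend on $\ep$. Aldous' criterion \cite{A} gives the tightness of the pair.

\emph{Finite-dimensional distributions.} Let $\mathscr G$ be the completed $\sigma$-field generated by the variables $\int_0^{T_0}f\,dL$, where $f$ ranges over the deterministic step functions with values in $L^\alpha(m;\R)$. The process $W$ is $\mathscr G$-measurable, since it is the strong solution of a system of SDEs driven by finitely many $\mathscr G$-measurable L\'evy processes.

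Fix a deterministic step function $\xi:[0,T_0]\to\cN$. Put
\[
g_\ep(s,z)=\eta^{-1}\langle\xi(s),\Pc B_zZ(s-)\rangle,\qquad h_s(x)=\big|\langle\xi(s),\Pc Bx\rangle\big|_\alpha ,
\]
so that $\int\langle\xi,dY_\ep\rangle=\int g_\ep\,dL$. Here and below, integrals extend over $[0,T_0]$. Each $h_s$ is a continuous seminorm. Lemma \ref{lln}, applied on the intervals where $\xi$ is constant, gives
\[
[g_\ep]^\alpha\to\Gamma:=\int\Theta_\alpha(h_s,B\varphi(s))\,ds\qquad\text{in probability}.
\]
By \eqref{Lam} we have $\E[\exp(i\int\langle\xi,dY\rangle)\mid\mathscr G]=e^{-\Gamma}$. It therefore suffices to prove that, for bounded $\mathscr G$-measurable $\zeta$,
\begin{equation}\label{goal}
\E\big[\zeta e^{i\int g_\ep dL}\big]\to\E\big[\zeta e^{-\Gamma}\big].
\end{equation}

Let $g_\ep^J$ be $g_\ep$ switched off when $\int_0^T|g_\ep|_\alpha^\alpha ds$ reaches $J$. Then $[g_\ep^J]^\alpha\to\Gamma\wedge J$ in probability. For real $x,y$ we have
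\[
\big||x+y|^\alpha-|x|^\alpha-|y|^\alpha\big|\le C|xy|^{\alpha/2},
\]
as one sees by reducing to $x=1$ and $|y|\le1$. For $f$ as above, the Cauchy--Schwarz inequality on $E$ and Lemma \ref{phi} then give
\[
\big|[f+g_\ep^J]^\alpha-[f]^\alpha-[g_\ep^J]^\alpha\big|\le C_f\big(\eta^{-1}\|Z\|_{L^{\alpha/2}}\big)^{\alpha/2}=\OP\big(|\log\delta|^{-1/2}\big).
\]
Thus $[f+g_\ep^J]^\alpha\to[f]^\alpha+\Gamma\wedge J$ boundedly and in probability. Put $U_\ep=\exp(i\int g_\ep^J\,dL+\Gamma\wedge J)$. Applying \eqref{exp} to $f+g_\ep^J$ and to $f$, we get
\[
\E\big[e^{i\int f\,dL}\,U_\ep\big]\to e^{-[f]^\alpha}=\E e^{i\int f\,dL}.
\]
The variables $e^{i\int f\,dL}$ span a dense subspace of $L^1(\mathscr G)$, and $|U_\ep|\le e^J$. Hence $\E[\zeta'U_\ep]\to\E\zeta'$ for all $\zeta'\in L^1(\mathscr G)$. The choice $\zeta'=\zeta e^{-\Gamma\wedge J}$ gives \eqref{goal} with $g_\ep^J$ and $\Gamma\wedge J$ in place of $g_\ep$ and $\Gamma$. Since $\limsup_{\ep\to0}\PP([g_\ep]^\alpha\ge J)\le\PP(\Gamma\ge J)$, letting $J\to\infty$ proves \eqref{goal}.
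\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $\ep M^2\to0$ and $\eta\le C\ep$, we have $\delta M^3\le\omega=o(M)$. By Lemma \ref{stop} with $p=\infty$, for each fixed $J$,
\[
\|v(\tau)\|\le\|\varphi\|_{L^\infty}+\|Z\|_{L^\infty}+\oP(M).
\]
If $\|v\|_{L^\infty}>JM$, then $\|v(\tau)\|\ge JM$ by right continuity. Therefore
\[
\limsup_{\ep\to0}\PP(\|v\|_{L^\infty}>JM)\le\limsup_{\ep\to0}\PP\big(\|\varphi\|_{L^\infty}+\|Z\|_{L^\infty}\ge(J-1)M\big).
\]
The processes $\varphi$ and $Z$ do not depend on $J$, so by Lemma \ref{phi} the right-hand side tends to zero as $J\to\infty$. Thus $\|v\|_{L^\infty}=\OP(M)$, and $\lim_{J\to\infty}\limsup_{\ep\to0}\PP(\tau<T_0)=0$. The bounds of Lemma \ref{stop} consequently hold on $[0,T_0]$. Multiplying them by $\ep$ gives \eqref{b1}--\eqref{b3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The condition $\max(p,\alpha)>1$ implies $\delta=o(\rho_p)$. So \eqref{b3}, with $M$ constant, gives $\|\cR_s-\ep Z\|_{L^p}=\oP(\ep\rho_p)$. The convergence to a finite limit follows from Lemmas \ref{lln} and \ref{jumps}.

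Suppose $\Ps B\varphi(0)\ne0$. By right continuity, $\Ps B\varphi\ne0$ on a random interval of positive length. For $p\le\alpha$ we have $\Theta_p(\|\cdot\|,w)>0$ whenever $\Ps w\ne0$, so $\mathcal M_p>0$. On the same interval, the non-zero jumps $\Delta_s$ have infinite compensator by \eqref{levy}. So such jumps occur almost surely, and $\mathcal M_p>0$ for $p>\alpha$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Theorem \ref{T1} with constant $M$ gives
\begin{equation}\label{apriori}
\|v\|_{L^\infty}=\OP(1),\qquad\|v-\varphi\|_{L^2}=\OP(\ep),\qquad\|b-Z\|_{L^2}=\OP(\ep^2).
\end{equation}
For any $\alpha$, define $Y_\ep$ as in Lemma \ref{clt}, and let $\chi_\ep$ solve
\begin{equation}\label{chie}
\chi_\ep=Y_\ep+\int_0^\cdot dV\,(\chi_\ep)_- .
\end{equation}
By (A3), $\langle\cT x,x\rangle\le c|x|^2$ on $\cN$ with a deterministic $c$. So Lemmas \ref{gron} and \ref{phi} give $\|\chi_\ep\|_{L^\infty}=\OP(1)$.

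\emph{Step 1: linearisation.} Put
\[
I_\ep(T)=\int_0^T\cT Z\,ds,\qquad\cE=a-\varphi-\ep\psi-\eta\chi_\ep-I_\ep .
\]
We stop $\cE$ at the exit time of Remark \ref{cut}, which changes it only with probability tending to zero. Subtracting the equations and expanding the cubic term around $\varphi$, we find
\[
d\cE=dV\,(\cE+I_\ep)_-+\mu_1\,dT+(\Sigma_1)_-\,dL,\qquad\cE(0)=0,
\]
where
\begin{align*}
\mu_1&=\cT(b-Z)+3\cF_c(\varphi,v-\varphi,v-\varphi)+\cF_c(v-\varphi),\\
\Sigma_1&=\Pc\big\{B(b-Z)+\ep[B_2(v,v)-B_2(\varphi,\varphi)]+\ep^{-1}G_3(\ep v)\big\}.
\end{align*}
By \eqref{apriori}, $\|\mu_1\|_{L^1}=\OP(\ep^2)$ and $[\Sigma_1]=\oP(\ep)$. If $|G_3(u)|_\alpha=O(\|u\|^3)$, then $[\Sigma_1]=\OP(\ep^2)$.

Apply Lemma \ref{gron} with $\mu_0=|\mu_1|+|\cT I_\ep|$ and $\Sigma_0=C(|\Sigma_1|_\alpha+|I_\ep|)$. It shows that any $\OP$ or $\oP$ bound on
\begin{equation}\label{res}
\|I_\ep\|_{L^\infty}+\|\mu_1\|_{L^1}+[\Sigma_1]
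\end{equation}
also holds for $\|\cE\|_{L^\infty}$, and hence for $\|a-\varphi-\ep\psi-\eta\chi_\ep\|_{L^\infty}$.

By Lemma \ref{phi}, $\|I_\ep\|_{L^\infty}=\OP(\rho_1)$. Since $\rho_1+\eta=o(\ep)$, part (i) follows. For $\alpha<1$ we have $\rho_1=\ep^2$ and $\eta=o(\ep^2)$, which gives (iii).

\emph{Step 2: $\|I_\ep\|_{L^\infty}=\oP(\eta)$ for $\alpha\ge1$.} For $\alpha>1$ this holds because $\rho_1=o(\eta)$. For $\alpha=1$ we use cancellation. The coordinates of $Z$ solve scalar linear equations, which give
\[
\int_0^TZ\,ds=\delta\,\cA^{-1}\Big(Z(T)-Z(0)-\int_0^T\Ps B\varphi_-\,dL\Big).
\]
Here $\cA^{-1}$ is bounded on $\Ps X$, so the supremum over $T$ of the norm of this expression is $\OP(\delta)$. Given $\gamma>0$, approximate the c\`adl\`ag path $\cT$ by a step function, uniformly within $\gamma$ in operator norm. Then
\[
\|I_\ep\|_{L^\infty}\le\gamma\|Z\|_{L^1}+C_\gamma\sup_{T\le T_0}\Big\|\int_0^TZ\,ds\Big\|,
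\]
where the finite random variable $C_\gamma$ does not depend on $\ep$. Since $\|Z\|_{L^1}=\OP(\eta)$, $\delta=o(\eta)$ and $\gamma$ is arbitrary, the claim follows.

\emph{Step 3: the limit.} Under the hypotheses of (ii) we have $\ep^2=o(\eta)$, so \eqref{res} is $\oP(\eta)$. Hence
\[
\big\|(\ep\eta)^{-1}(\cR_c-\ep^2\psi)-\chi_\ep\big\|_{L^\infty}\to0\qquad\text{in probability}.
\]
We now use the stability theorem for SDEs \cite[Theorem 5.4]{KP}; see also \cite[Theorem 2.5(c)]{JP}. We need the following special case. Let $W$ be a fixed semimartingale containing $V$ among its components, and let $Y_\ep$ be adapted and c\`adl\`ag. If $(W,Y_\ep)\to(W,Y)$ in law in the Skorokhod topology, then the solutions of \eqref{chie} satisfy $(W,Y_\ep,\chi_\ep)\to(W,Y,\chi)$ in law, where $\chi=Y+\int dV\,\chi_-$. Lemma \ref{clt} supplies the hypothesis, and (ii) follows.
\end{proof}

\section{Examples and applications}

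We first return to the Allen--Cahn equation of \cite[Section 4]{YB},
\begin{equation}\label{AC}
du=[(\partial_x^2+1)u+\gamma_0\ep^2u-u^3]\,dt+\ep^{2/\alpha}\sum_{k\ge1}\beta_k\,u_-e_k\,dL_k,
\end{equation}
on $[0,\pi]$ with Dirichlet boundary conditions and noise of type (N1). Here $e_k(x)=\sqrt{2/\pi}\sin kx$ and $\lambda_k=k^2-1$. We take $\sigma=0$ and $X=\cH^{1/2}=H_0^1$, which is an algebra. Assume that $\beta_k>0$ and $\sum_k(k\beta_k)^\alpha<\infty$. Then (A1)--(A4) hold with $\ell=0$, and $\psi=0$. The choice $\beta_k=2^{-k}$ also satisfies the summability conditions of \cite{YB}.

Identifying $\cN$ with $\R$ through $e_1$, we obtain
\begin{align*}
d\varphi&=\big(\gamma_0\varphi-\tfrac3{2\pi}\varphi^3\big)\,dT+\varphi_-\,d\bar L,\\
d\chi&=\big(\gamma_0-\tfrac9{2\pi}\varphi^2\big)\chi\,dT+\chi_-\,d\bar L+\varsigma\,\varphi_-\,d\hat L .
\end{align*}
Here $\bar L=\sum_k\beta_kt_{k1}L_k$ with $t_{kl}=\int_0^\pi e_1e_ke_l\,dx$. The process $\hat L$ is a standard symmetric $\alpha$-stable process independent of all $L_k$, and
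\[
\varsigma^\alpha=c_\alpha\sum_{j,k\ge1}(\beta_j\beta_k)^\alpha\int_0^\infty\Big|\sum_{l\ge2}e^{-(l^2-1)r}\,t_{jl}t_{kl}\Big|^\alpha dr .
\]

\begin{corollary}\label{cor}
Let $\alpha\in(1,2)$ and $u(0)=\ep e_1$ in \eqref{AC}.
\begin{itemize}
\item[(i)] The variable $\ep^{-1-2/\alpha}(\log\ep^{-2})^{-1/\alpha}\|\cR_c\|_{L^\infty}$ converges in law to $\|\chi\|_{L^\infty}$, which is almost surely positive and finite.
\item[(ii)] If $0<p<\alpha$ and $0<7\kappa<2-2/\alpha$, then $\PP(\|\cR_s\|_{L^p}\ge\ep^{3-7\kappa})\to1$.
\item[(iii)] The variable $\ep^{-1}\|\cR\|_{L^\infty}$ converges in probability to an almost surely positive limit, whereas
\[
\|\cR-\ep Z\|_{L^\infty}=\OP\big(\ep^{1+2/\alpha}|\log\ep|^{1/\alpha}\big).
\]
\end{itemize}
\end{corollary}

\begin{proof}
Since $\int_0^\pi\sin^2x\,\sin3x\,dx=-4/15$, we have $t_{13}\ne0$. Hence $\Ps Be_1\ne0$, and the term $j=k=1$ shows that $\varsigma>0$. On the event $\chi\equiv0$ we would have $\int\varphi_-\,d\hat L\equiv0$. This has probability zero, because $\varphi\ne0$ near $T=0$ and $\hat L$ jumps in every interval. The supremum norm is continuous in the Skorokhod topology, so (i) follows from Theorem \ref{T3}(ii).

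Part (ii) follows from Theorem \ref{T2}, since $3-7\kappa>1+2/\alpha$. Part (iii) follows from Theorem \ref{T2} with $p=\infty$, together with \eqref{b1} and \eqref{b3}.
\end{proof}

\begin{remark}
Corollary \ref{cor}(ii) contradicts the second assertion of \cite[Theorem 3.1]{YB}. The discrepancy appears in the last step of the proof of Lemma 3.2 there. That step bounds
\[
\int_0^{T_0}e^{-\lambda_0ps/\ep^2}\big(e^{\alpha\lambda_0s/\ep^2}-1\big)^{p/\alpha}ds
\]
by $C\ep^2$, for a fixed $\lambda_0>0$, whereas this integral converges to $T_0$. Under (A1)--(A4), the first assertion of that theorem is true and is contained in \eqref{new}. The second is true when $Z=0$, for example if $b(0)=0$ and $\Ps B\Pc=0$.
\end{remark}

Our second example is the Swift--Hohenberg equation with a spatially varying control parameter and a nonlinear noise coefficient,
\[
du=[-(1+\partial_x^2)^2u+\ep^2q(x)u-u^3]\,dt+\ep^{2/\alpha}\sum_{k\ge1}\beta_k(u_-+u_-^2)\,e_k\,dL_k,
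\]
on the circle of length $2\pi$. Here $q$ is smooth, $(e_k)$ is the trigonometric basis ordered as in (A1), and $(\beta_k)$ is as above. We take $X=\cH^{1/4}=H^1_{per}$, and $\cN$ is spanned by $\sin x$ and $\cos x$. Multiplication by $q$ does not commute with $\Pc$ in general, so this equation lies outside the setting of \cite{YB}.

Assumptions (A1)--(A4) hold, and Theorem \ref{T3} applies with $G_3=0$. If $\varphi(0)\ne0$, then $\int\varphi(0)^2e_1^2\,dx>0$, so $\Pc B_2(\varphi(0),\varphi(0))\ne0$. The forcing in the equation for $\psi$ then has jumps near $T=0$, and $\psi\not\equiv0$ almost surely. In this example $\cR_c$ is therefore of exact order $\ep^2$ for every $\alpha\in(0,2)$.

\section{Conclusions and future challenges}

For $\alpha\in(1,2)$ and initial data $\ep v_0$, Theorems \ref{T2} and \ref{T3} give the order and the limit of both parts of the error. The examples show that these orders are attained. In the dominant modes, an error of order $\ep^2$ can come only from the quadratic part of $G$. The coupling to the fast modes contributes at the smaller order $\ep^{1+2/\alpha}|\log\ep|^{1/\alpha}$ and acts as an independent stable noise. The corrector $Z$ accounts for the spikes caused by large jumps and yields an approximation of the whole solution that is uniform in time.

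Two cases are left with upper bounds only: the $\ep^3$-term of $\cR_c$ for $\alpha<1$, and $\|\cR_s\|_{L^p}$ for $\max(p,\alpha)\le1$. All our estimates hold in probability on a fixed interval of slow time. Moment bounds and the approximation of invariant measures would require global assumptions on $\cF$ and $G$. The symmetry of the noise was used throughout, and the results of \cite{J} for the Euler scheme suggest that asymmetric noise with $\alpha=1$ may produce a different logarithmic factor.

\end{document}
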